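\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\nh}{\hat n}
\newcommand{\eh}{\hat e}
\newcommand{\kh}{\hat k}
\newcommand{\Lc}{\mathcal L}

\begin{document}

\title{Complete Phase Control of the Photon Statistics of Collective Emission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which photon statistics can be produced by identical two-level atoms that are driven by one monochromatic laser and radiate into a lossy linear cavity. For two atoms, the attainable pairs of mean photon number $\bar n$ and Mandel parameter $Q$ are exactly those with $\bar n>0$ and $Q>-1+f(1-f)/\bar n$, where $f$ is the fractional part of $\bar n$. This is the whole interior of the region allowed by quantum mechanics. With all other parameters fixed, moving one atom tunes the steady state through the Fock states $\ket{1},\dots,\ket{M}$, for any $M$ and to any accuracy. For $M+1$ atoms, the $M$ interatomic phases alone produce every photon distribution on $\{0,\dots,M\}$ to any accuracy. The results are proved for the full master equation, without a photon cutoff, and use a regime of very large cooperativity.
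\end{abstract}

\maketitle

\section{Introduction}

The light that two driven atoms scatter into a cavity depends on where the atoms sit in the standing wave. Neuzner \emph{et al.} saw nearly Poissonian emission turn into strong bunching as the interatomic phase was changed~\cite{Neuzner}. Pleinert, von Zanthier and Agarwal surveyed this system numerically~\cite{Pleinert}. They found that the phase tunes the light from antibunched to superbunched, with a smallest Mandel parameter $Q\approx-0.1$. Atoms radiating out of phase always gave $Q>0$, and in much of the surveyed range a two-parameter ``quantum negative binomial distribution'' fitted the photon distribution.

Later work on this geometry found multiphoton blockade~\cite{Zhu} and quadrature squeezing~\cite{LiZhu}. Phase-controlled switching between single photons and few-photon bundles has been proposed for atomic arrays, in particular with spin-exchange interactions~\cite{Zhao,Tang}. These studies identify particular statistics at particular parameters. To our knowledge, the full range of phase control has not been determined.

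A separate line of work stabilizes Fock states by engineering number-selective transitions~\cite{Prado,Holland,LiCascade,LiuA,LiuB,Ferreira}. Closest to our mechanism is the proposal of Liu and Li~\cite{LiuA}. There, qubit decay rectifies a blue-sideband transition, one independently driven qubit serves each rung of a Kerr ladder, and a birth--death equation describes the result. They have also selected Fock states with a movable resonance~\cite{LiuB}. Such schemes rely on added nonlinear elements, several drives or individually tuned emitters. None of these is available in the model of Ref.~\cite{Pleinert}. Moreover, its atoms cannot be treated one by one, since the cavity couples them as strongly as it shifts them.

In this article, we show that the unmodified model nevertheless allows complete control. We obtain (a) a closed photon-number law for any number of atoms, with a proof that the true steady state converges to it, (b) tuning of two atoms through arbitrarily many Fock states by the phase alone, (c) the exact set of attainable pairs $(\bar n,Q)$ for two atoms, and (d) every photon distribution on $\{0,\dots,M\}$ from the $M$ phases of $M+1$ atoms.

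\section{System}

\subsection{Model and master equation}

We take the model of Ref.~\cite{Pleinert} with $N$ atoms. Atom $i$ has coupling $gc_i$, where $c_i=\cos\phi_i$, and the first atom stays at an antinode, $\phi_1=0$. We write $u_i=c_i^2$ and $\nh=a^\dagger a$. In the frame of the laser ($\hbar=1$),
\begin{align}
H={}&\Delta\sum_iS_i^+S_i^-+\delta\nh+\eta\sum_i(S_i^++S_i^-)\nonumber\\
&+g\sum_ic_i(S_i^+a+S_i^-a^\dagger),\\
\Lc\rho={}&-i[H,\rho]+\gamma\sum_i\mathcal D[S_i^-]\rho+\kappa\mathcal D[a]\rho ,\label{ME}
\end{align}
with $\mathcal D[o]\rho=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$. Here $\Delta$ and $\delta$ are the detunings of atoms and cavity from the laser, and $g,\eta,\gamma,\kappa>0$. We call $(\Delta,\delta,g,\eta,\gamma,\kappa)$ the \emph{hardware parameters}, in contrast to the phases.

A steady state is a density operator that solves $\Lc\rho=0$ in the Fock basis. One always exists, and all its moments are finite (Appendix~\ref{app:exist}). Let $P(n)$ be its photon distribution, $\bar n$ the mean and $V$ the variance, so that $Q=V/\bar n-1$ and $g^{(2)}(0)=1+Q/\bar n$.

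We compare $\rho$ with a target distribution $q$ by means of
\begin{equation}
d_k(\rho,q)=\|\rho-\rho_q\|_1+\sum_n(n+1)^k|P(n)-q(n)| ,
\end{equation}
where $\rho_q=\sum_nq(n)\ket{G,n}\bra{G,n}$ and $\ket G$ has all atoms in the ground state. A small $d_k$ controls both the state and the correlation functions up to order $k$. Throughout, $k\ge2$ is arbitrary but fixed.

\subsection{Dressed levels and resonant transitions}

The laser splits the dressed levels of each atom by $\Omega=\sqrt{\Delta^2+4\eta^2}$. We place the cavity near the Mollow sideband $\delta=-\Omega$, as in a dressed-state laser~\cite{Zak}. Two laser photons can then be converted into one cavity photon and one atomic excitation. Taking the dispersive shift $g^2/2\Omega$ as the unit of frequency, we parametrize the hardware by
\begin{equation}\label{param}
\begin{aligned}
\Delta&=\Omega\cos2\theta, & \eta&=\tfrac12\Omega\sin2\theta, & \sin^2\theta&=\lambda/g,\\
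g&=\sqrt{2\Omega}, & \delta&=-\Omega+w, & \kappa&=\gamma\lambda^2/\sigma .
\end{aligned}
\end{equation}
Thus $\lambda$ is the conversion amplitude, $w$ the detuning from the sideband and $\sigma>0$ a pump parameter. A \emph{setting} is a choice of $(\phi_2,\dots,\phi_N;w,\sigma)$ with all $c_i\ne0$.

Let $s_i^\pm$ be the dressed ladder operators, and put $z_i=2s_i^+s_i^--1$, $\eh=\sum_is_i^+s_i^-$ and $J^\pm=\sum_ic_is_i^\pm$. For large $\Omega$ the relevant Hamiltonian is
\begin{equation}\label{Heff}
\begin{aligned}
H_{\rm eff}&=H_d-\lambda W,\qquad W=a^\dagger J^++aJ^-,\\
H_d&=\nh\Big(w+\sum_iu_iz_i\Big)+J^+J^- ,
\end{aligned}
\end{equation}
where $H_d$ contains the familiar dispersive shift and exchange terms~\cite{APS}. The operator $W$ couples $\ket{G,m-1}$ to the $N$ states $s_i^+\ket{G,m}$. On these states, and relative to the energy of $\ket{G,m-1}$, $H_d$ is the matrix
\begin{equation}\label{hm}
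h_m=\Big(w-\sum_iu_i\Big)\openone+2m\,{\rm diag}(u_i)+cc^T .
\end{equation}
Spontaneous emission removes the atomic excitation and leaves the new photon behind. Balancing this gain against cavity loss leads to the normalized distribution $p$ defined by
\begin{equation}\label{law}
\frac{p(m)}{p(m-1)}=r_m=\sigma\,\big\|(h_m-i\gamma/2)^{-1}c\big\|^2 .
\end{equation}
The following statement, proved in Appendix~\ref{app:A}, makes this picture rigorous.

\begin{theorem}\label{T1}
Fix $N$, $\gamma>0$, $0<\epsilon<1$ and a compact set $\mathcal K$ of settings. If $\lambda>0$ is small enough, and then $\Omega$ is large enough, the steady state $\rho$ of Eq.~\eqref{ME} is unique and satisfies $d_k(\rho,p)<\epsilon$ throughout $\mathcal K$. The state and its moments depend continuously on the setting.
\end{theorem}

We call a setting \emph{regular} if all $h_m$ with $m\ge1$ are invertible. On a compact set of regular settings, $r_m\le C\sigma/m^2$ uniformly in $\gamma$, so $p$ converges uniformly, with all moments, as $\gamma\to0$. On such a set we may therefore use Eq.~\eqref{law} at $\gamma=0$, provided that the actual $\gamma$ is chosen small before $\lambda$ and $\Omega$ are chosen.

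At $\gamma=0$ the law has a convenient polynomial form. Any numbers $0<v_1\le\dots\le v_N$ define phases and a detuning through
\begin{equation}\label{v}
u_i=\frac{v_1}{v_i},\qquad w=v_1\Big(\sum_i\frac1{v_i}-2\Big),
\end{equation}
and then $h_m=2\,{\rm diag}[u_i(m-v_i)]+cc^T$. Define
\begin{equation}
B(t)=\prod_i(t-v_i),\quad B_i=\frac{B}{t-v_i},\quad T=B+\tfrac12B' .
\end{equation}
The formulas for a rank-one perturbation give $\det h_m=2^NT(m)\prod_iu_i$ and $(h_m^{-1}c)_i=B_i(m)/[2c_iT(m)]$. Hence
\begin{equation}\label{poly}
r_m=\frac{\sigma}{4v_1}\,\frac{\sum_iv_iB_i(m)^2}{T(m)^2}.
\end{equation}
Uncoupled atoms would be resonant at the zeros of $B$. The exchange interaction moves the resonances to the zeros of $T$.

\section{Phase control of nonclassicality}

In this section $N=2$, $\phi=\phi_2$ and $u=\cos^2\phi$. We first put the cavity exactly on the sideband, $w=0$. Inverting the $2\times2$ matrix \eqref{hm} gives, at $\gamma=0$,
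\begin{equation}\label{two}
r_m=\sigma\,\frac{(2mu-1-u)^2+u(2m-1-u)^2}{4m^2(2mu-1-u^2)^2}.
\end{equation}
The step $m-1\to m$ is therefore resonant at
\begin{equation}\label{dial}
\cos^2\phi=u^{(m)}\equiv m-\sqrt{m^2-1}.
\end{equation}
For $m=1$ this is seen from $r_1=\sigma(1+u)/[4(1-u)^2]$. On its way from an antinode to a node, the second atom passes all these resonances in turn.

\begin{theorem}\label{T2}
For every $M\ge1$ and $\epsilon>0$ there is one choice of hardware parameters for which varying $\phi$ alone does the following.
(i) It brings the steady state within $\epsilon$, in $d_k$, of $(1-x)\ket0\bra0+x\ket m\bra m$, for every $1\le m\le M$ and every $x\in[0,1]$.
(ii) It makes $Q$ take every value in $[-1+\epsilon,1/\epsilon]$, and $g^{(2)}(0)$ every value in $[\epsilon,1/\epsilon]$.
\end{theorem}

\begin{proof}
It suffices to treat finitely many pairs $(m,x)$ with $0<x<1$. Let $u$ lie in a short interval just below $u^{(m)}$. By Eq.~\eqref{two}, $r_j/\sigma$ stays between positive constants for $j<m$, we have $r_j\le C\sigma$ for $j>m$, and $r_m/\sigma\to\infty$ as $u\to u^{(m)}$.

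For each small $\sigma$ we can thus choose $u$ in this interval with $r_1\cdots r_m=x/(1-x)$. Then $p(j)=O(\sigma)$ for $0<j<m$, and $p(j)\le(C\sigma)^{j-m}$ for $j>m$. So $p$ tends to the target, with all moments, as $\sigma\to0$. Fix one small $\sigma$ for all the pairs, and then a small $\gamma$. Theorem~\ref{T1}, applied to a closed interval in $[0,\pi/2)$ that contains the chosen phases, proves (i).

The target has $Q=m-1-xm$ and $g^{(2)}(0)=(m-1)/(xm)$. These are $-x$ and $0$ for $m=1$, and both are large for large $m$ and small $x$. Applying (i) with a larger $M$ and a smaller $\epsilon$, we obtain (ii) from continuity in $\phi$.
\end{proof}

The case $x=1$ gives the Fock states. They also occur exactly out of phase, if the cavity is detuned from the sideband. For $\phi=\pi$ the vector $c$ is an eigenvector of $h_m$, and
\begin{equation}
r_m=\frac{2\sigma}{(w+2m)^2+\gamma^2/4}.
\end{equation}
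With $w=-2m_0$, the limit $\gamma\to0$ followed by $\sigma\to0$ yields $\ket{m_0}$. The bunching of out-of-phase emission found in Ref.~\cite{Pleinert} for $\delta=\Delta$ thus does not extend to general detunings, where $Q$ comes arbitrarily close to $-1$.

We now let all parameters vary. Write $\bar n=m+f$ with integer $m$ and $0\le f<1$. Since $(\nh-m)(\nh-m-1)\ge0$, every state of light has $V\ge f(1-f)$. Equality holds only if the distribution is supported on $\{m,m+1\}$. Two atoms reach everything except this boundary.

\begin{theorem}\label{T3}
A pair $(\bar n,Q)$ belongs to a steady state of the two-atom model if and only if
\begin{equation}\label{range}
\bar n>0\quad\text{and}\quad Q>-1+\frac{f(1-f)}{\bar n}.
\end{equation}
\end{theorem}

We will use the Poincar\'e--Miranda theorem~\cite{Miranda}: a continuous map from a box in $\mathbb R^d$ to $\mathbb R^d$ has a zero if, for each $j$, its $j$th component is negative on one face normal to the $j$th axis and positive on the opposite face.

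\begin{proof}[Proof of sufficiency]
We first show that any distribution with three positive weights on $\{0,m,m+1\}$, $m\ge1$, is a limit of the laws \eqref{poly}. For small $\alpha,\beta>0$ put
\begin{gather*}
v_{1,2}=m+1-y\mp d,\\
y=\tfrac12(\alpha-\beta),\qquad d^2=y^2+\tfrac12(\alpha+\beta).
\end{gather*}
With $s=j-m-1+y$ we have $T(j)=s^2+s-d^2$. Hence $T(m)=-\alpha$ and $T(m+1)=-\beta$. As $\alpha,\beta\to0$, the numerator $\sum_iv_iB_i(j)^2$ is asymptotic to $2v_1(s^2+d^2)$, so that
\begin{equation}
r_m\sim\frac{\sigma}{2\alpha^2},\quad r_{m+1}\sim\frac{\sigma(\alpha+\beta)}{4\beta^2},\quad r_j\sim\frac{\sigma}{2(j-m)^2},
\end{equation}
the last uniformly for all other $j$. Given $A,A'>0$, choose $\alpha^2=\sigma^m/2A$, and let $\beta$ be the positive root of $4A'\beta^2=\sigma(\alpha+\beta)$. Both vanish as $\sigma\to0$. In this limit
\[
\frac{p(m)}{p(0)}\to\frac{A}{2^{m-1}[(m-1)!]^2},\qquad \frac{p(m+1)}{p(m)}\to A',
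\]
and all other weights disappear, with a tail bounded by $(C\sigma)^{j-m-1}$. This proves the claim.

Now fix $\bar n>0$ and $V>f(1-f)$. Among these three-point distributions there is one with mean $\bar n$ and variance above $V$: put the weight $\bar n/(2m+1)$ on each of $m$ and $m+1$, with $m$ large. There is also one with mean $\bar n$ and variance below $V$. For $\bar n\ge1$ take $m=\lfloor\bar n\rfloor$ and a small weight on $0$. For $\bar n<1$ take $m=1$ and a small weight on $2$.

For fixed $(\phi,w)$ and $\gamma>0$, the law \eqref{law} is $\sigma^n$ times positive weights that decay faster than exponentially. Its mean therefore increases strictly from $0$ to $\infty$ with $\sigma$. Any prescribed mean $\bar n'$ thus determines $\sigma$ as a continuous function of $(\bar n',\phi,w)$. In the two approximations just described, adjusting the mean to exactly $\bar n$ changes $\sigma$ by a factor that tends to one, and leaves the limits unchanged. Hence, for some small $\gamma$, there are two points $(\phi,w)$ with $0\le\phi<\pi/2$ at which the law with mean $\bar n$ has variance below and above $V$, respectively.

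Join these points by a segment, and let $\bar n'$ range over a short interval around $\bar n$. On this rectangle the mean and variance of $p$, minus $(\bar n,V)$, satisfy the sign conditions of the Poincar\'e--Miranda theorem. By Theorem~\ref{T1}, so do those of the true steady state for suitable $\lambda$ and $\Omega$. The pair $(\bar n,V)$ is therefore attained exactly.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that $P$ is supported on $\{m,m+1\}$. The support $\mathcal S$ of $\rho$ is then finite dimensional. For $\chi\perp\mathcal S$, the equation $\bra\chi\Lc\rho\ket\chi=0$ shows that $\mathcal S$ is invariant under $a$ and the $S_i^-$. The equation $(\Lc\rho)\ket\chi=0$ then shows that it is invariant under
\[
H'=H-\tfrac i2\Big(\kappa\nh+\gamma\sum_iS_i^+S_i^-\Big).
\]
Repeated lowering gives $\ket{gg,0}\in\mathcal S$, so $m=0$.

Applying $H'$ twice to $\ket{gg,0}$, followed by $S_2^-$ or $S_1^-$, shows that $\ket{eg,0}$ and $\ket{ge,0}$ lie in $\mathcal S$. One more application gives
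\[
\ket{\chi_i}=\eta\ket{ee,0}+gc_i\ket{gg,1}\in\mathcal S,\qquad i=1,2.
\]
A direct calculation yields
\begin{align*}
\bra{gg,2}H'^2\ket{\chi_1}&=\sqrt2\,\eta g^2c_1(c_1+3c_2),\\
\bra{gg,2}H'^2\ket{\chi_2}&=\sqrt2\,\eta g^2c_2(c_2+3c_1).
\end{align*}
Since $c_1=1$, these cannot both vanish. Hence $P(2)>0$, a contradiction. This excludes both $\bar n=0$ and $V=f(1-f)$.
\end{proof}

\section{Photon statistics}

We turn from the first two moments to the whole distribution. To control $P(0),\dots,P(M)$, we want a resonance near each of $m=1,\dots,M$. This is not automatic. Prescribing the zeros of $T$ determines $B$, but the zeros of $B$ correspond to atomic positions only if they are real and positive. In addition, the detuning $w$ in Eq.~\eqref{v} must not change when the atoms move. Appendix~\ref{app:B} shows that $M+1$ atoms meet both requirements.

\begin{lemma}
Let $N=M+1$. There are a fixed $w$ and a continuous map $(t_1,\dots,t_M)\mapsto(v_1,\dots,v_N)$, defined near $(1,\dots,M)$, with the following properties. The $v_i$ satisfy $0<v_1<\dots<v_N$, Eq.~\eqref{v} gives this value of $w$, and the zeros of $T$ are $t_1,\dots,t_M$ and one negative number.
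\end{lemma}

\begin{theorem}\label{T4}
Let $M\ge1$ and $\epsilon>0$, and let $\mathcal Q$ be a compact set of strictly positive distributions on $\{0,\dots,M\}$. For $M+1$ atoms there is one choice of hardware parameters with the following properties.
(i) For every distribution $q$ on $\{0,\dots,M\}$ there are phases $\phi_2,\dots,\phi_{M+1}$ for which the unique steady state has $d_k(\rho,q)<\epsilon$.
(ii) For every $q\in\mathcal Q$ there are phases for which $P(n)/P(0)=q(n)/q(0)$ holds exactly for all $n\le M$, and the weight above $M$ is less than $\epsilon$.
\end{theorem}

\begin{proof}
Put $t_m=m+x_m$ in the Lemma. As all $x_m\to0$, Eq.~\eqref{poly} gives
\begin{equation}
r_m\sim\frac{\sigma A_m}{x_m^2}\quad(m\le M),\qquad r_m\le C\sigma\quad(m>M).
\end{equation}
The constants $A_m$ are positive, because the $v_i$ are distinct and so the $B_i(m)$ do not all vanish. For strictly positive $q$ we choose
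\begin{equation}\label{recipe}
x_m=\sqrt{\sigma A_m\,q(m-1)/q(m)} .
\end{equation}
Then $p\to q$ with all moments as $\sigma\to0$, uniformly on any compact set $\mathcal Q'$ of strictly positive distributions. For fixed small $\sigma$, the resulting settings depend continuously on $q$ and are regular. They share the same $w$ and $\sigma$. By Theorem~\ref{T1}, a single choice of hardware parameters makes $d_k(\rho,q)$ as small as we wish on all of $\mathcal Q'$.

Every distribution on $\{0,\dots,M\}$ is close to a point of $\mathcal Q'$ if $\mathcal Q'$ is large enough, which proves (i). For (ii), use the coordinates $\ln[q(n)/q(0)]$, $n=1,\dots,M$, and let $\mathcal Q'$ also contain the cube of half-width one around each point of $\mathcal Q$. For sufficient accuracy, the continuous map from these coordinates to $\ln[P(n)/P(0)]$ changes each coordinate by less than one. By the Poincar\'e--Miranda theorem, it takes the center of each cube as a value.
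\end{proof}

The number of phases used equals the number of free parameters of the target. Truncation extends (i) to any distribution with a finite $k$th moment, given enough atoms. The quantum negative binomial distribution of Ref.~\cite{Pleinert} is thus one possible target among all the others. By (ii), the Klyshko parameters $(n+1)P(n-1)P(n+1)/[nP(n)^2]$ for $1\le n<M$ can be given any positive values, exactly and independently.

The same holds for the correlation functions. \emph{Every interior point of the set of vectors $(\braket{\nh},\dots,\braket{\nh^k})$ allowed by quantum mechanics is attained exactly by finitely many atoms.} Indeed, this set is the convex hull of the points $(n,\dots,n^k)$, $n\ge0$. An interior point is interior to the hull of the first $M+1$ of them for some $M$. A small cube around it therefore lifts affinely to strictly positive distributions on $\{0,\dots,M\}$, and the argument for (ii) applies to this cube. Apart from boundary cases, the model places no constraint of its own on $\bar n,g^{(2)}(0),\dots,g^{(k)}(0)$.

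\section{Conclusion}

The positions of identical atoms in a standing wave give complete control over the photon statistics of their collective emission. One movable atom selects Fock states according to Eq.~\eqref{dial}, two atoms fill the region \eqref{range}, and $M$ phases realize any distribution of up to $M$ photons.

These are statements about the range of the model~\eqref{ME}. Our construction uses the hierarchy $\kappa\ll\lambda\ll\gamma\ll g^2/2\Omega\ll g\ll\Omega$, which is far from the optical experiment of Ref.~\cite{Neuzner}, and it needs precise positioning. We have not estimated the cooperativity required for a given accuracy, nor the relaxation time. Finding the best statistics at a given finite cooperativity is a natural next step.

\appendix

\section{Validity of the photon-number law}\label{app:A}

We prove Theorem~\ref{T1} by testing stationarity, $\braket{\Lc^\dagger X}=0$, with suitable operators $X$. An operator has \emph{degree} $d$ if it is a polynomial of degree at most $d$ in $a$ and $a^\dagger$, with atomic operators as coefficients. Its expectation is then bounded by $C\braket{(\nh+1)^{d/2}}$. Neither dissipator raises the degree. All constants below are uniform on $\mathcal K$.

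\subsection{Existence and moments}\label{app:exist}

Let $\pi_K$ be the probability that $\nh+\sum_iS_i^+S_i^-$ equals $K$, and test with the projector onto the values $\le K$. Only the decay processes and the laser cross this boundary, so
\begin{equation}\label{tail}
\min(\kappa,\gamma)(K+1)\pi_{K+1}\le2N\eta\sqrt{\pi_K\pi_{K+1}} .
\end{equation}
Thus $\pi_K$ decays factorially, locally uniformly in the parameters. By truncation, $\braket{\Lc^\dagger X}=0$ then holds for every $X$ of finite degree.

The model restricted to $K\le K_{\max}$ is finite dimensional and has a steady state, which also obeys Eq.~\eqref{tail}. A subsequence of these states converges to a steady state of Eq.~\eqref{ME} as $K_{\max}\to\infty$.

\subsection{Large splitting}

Fix $\gamma$ and $\lambda$ and let $\Omega\to\infty$, so that $\theta=O(\Omega^{-1/4})$. In the dressed basis,
\[
S_i^-=\cos^2\!\theta\,s_i^--\sin^2\!\theta\,s_i^++\sin\theta\cos\theta\,z_i .
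\]
With $\kh=\nh-\eh$ and $Z=\sum_ic_iz_i$, we have exactly, up to a constant,
\begin{align}
H&=-\Omega\kh+w\nh-\lambda W+U,\label{dressed}\\
U&=g\cos^2\!\theta\,(a^\dagger J^-+aJ^+)+g\sin\theta\cos\theta\,(a+a^\dagger)Z.\nonumber
\end{align}

We first bound the moments uniformly in $\Omega$. With $H$ as in Eq.~\eqref{dressed}, the operator $Y=-H/\Omega$ equals $(1-w/\Omega)\nh$ plus an operator of degree one with bounded coefficients. Since $Y$ commutes with $H$, only the dissipators act on $Y^s$, and
\[
\Lc^\dagger Y^s=-s\kappa(1-w/\Omega)^s\,\nh^s+R_s .
\]
Here $R_s$ has degree $2s-1$ and coefficients bounded uniformly in $\Omega$. Hence $\braket{\nh^s}\le C\braket{(\nh+1)^{s-1/2}}$, and every moment is bounded. Any sequence of steady states with $\Omega\to\infty$ and settings in $\mathcal K$ therefore has a subsequence along which the settings converge and the states converge in trace norm and in all moments.

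To identify the limit, let $X$ be a finite matrix in the dressed Fock basis. If $[\kh,X]=jX$ with $j\ne0$, then $\Lc^\dagger X=-ij\Omega X+O(\Omega^{1/2})$. So $\braket X\to0$, and the limit commutes with $\kh$.

If $[\kh,X]=0$, we correct the test operator by a Schrieffer--Wolff transformation~\cite{SW}, in the manner of the perturbed test function method~\cite{Kurtz}. Put
\[
A=-\frac{g\cos^2\theta}{2\Omega}(a^\dagger J^--aJ^+)-\frac{g\sin\theta\cos\theta}{\Omega}(a^\dagger-a)Z ,
\]
so that $\Omega[\kh,A]=-U$, and let
\[
X_\Omega=X-[A,X]+\tfrac12[A,[A,X]] .
\]
On a fixed finite range of photon numbers, $A=O(\Omega^{-1/2})$ and $U=O(\Omega^{1/2})$. The terms $[U,X]$ cancel in $[H,X_\Omega]$, and the Jacobi identity gives
\[
[H,X_\Omega]=\big[w\nh-\lambda W+\tfrac12[A,U],X\big]+O(\Omega^{-1/2}).
\]
On the same range,
\begin{align*}
\tfrac12[A,U]&=[aJ^+,a^\dagger J^-]+O(\Omega^{-1/4}),\\
[aJ^+,a^\dagger J^-]&=J^+J^-+\nh\sum_iu_iz_i .
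\end{align*}
Since also $S_i^-=s_i^-+O(\Omega^{-1/4})$, we obtain $\Lc^\dagger X_\Omega\to\Lc_{\rm eff}^\dagger X$ in operator norm. Here $\Lc_{\rm eff}$ has the Hamiltonian \eqref{Heff} and the dissipators $\gamma\mathcal D[s_i^-]$ and $\kappa\mathcal D[a]$.

The limit is thus a \emph{reduced steady state}: it commutes with $\kh$, has finite moments, and satisfies $\braket{\Lc_{\rm eff}^\dagger X}=0$ for all finite $X$ that commute with $\kh$. Truncating in $\kh$ extends this to such $X$ of finite degree.

\subsection{Weak conversion}

Now fix $\gamma$, let $\lambda\to0$, and consider any reduced steady state. Let $\Pi_m$ project onto $\kh=m$. The Hamiltonian conserves $\kh$, spontaneous emission raises it by one, and cavity loss lowers it by one. Testing with $\sum_{j<m}\Pi_j$ gives the exact balance
\begin{equation}\label{flux}
\braket{\eh\,\Pi_{m-1}}=\frac{\lambda^2}{\sigma}\braket{\nh\,\Pi_m}.
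\end{equation}

We again need uniform moment bounds. Put $\ell=\kh+N+1$, so that $\nh+1\le\ell\le\nh+N+1$, and let $\mu_s=\braket{\ell^s}$ and $\nu_s=\braket{\eh\,\ell^s}$. Summing Eq.~\eqref{flux} with weights $(m+N)^s$ gives $\nu_s=(\lambda^2/\sigma)\braket{\nh(\ell-1)^s}$. For $s\ge1$ it follows that
\begin{equation}\label{m1}
\nu_{s-1}\le C\lambda^2\mu_s,\qquad \lambda^2\mu_{s+1}\le C\nu_s+C\lambda^2\mu_s .
\end{equation}

Next test with $\eh\,\ell^s$. Cavity loss contributes a nonpositive term. Spontaneous emission contributes
\[
\gamma\eh\{(\eh-1)[(\ell+1)^s-\ell^s]-\ell^s\},
\]
and the Hamiltonian contributes $i\lambda\ell^s(a^\dagger J^+-aJ^-)$. Hence
\begin{equation}\label{m2}
\nu_s\le C\nu_{s-1}+C\lambda\sum_i|\braket{\ell^sa^\dagger s_i^+}| .
\end{equation}

To bound the last term, note that
\[
[H_d,a^\dagger s_i^+]=2u_i\,\ell\,a^\dagger s_i^++a^\dagger b ,
\]
where $b$ is an atomic operator that raises $\eh$ by one. Therefore
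\[
\Lc_{\rm eff}^\dagger(\ell^{s-1}a^\dagger s_i^+)=2iu_i\,\ell^sa^\dagger s_i^++O_1+\lambda O_2 .
\]
Here $O_1$ has degree $2s-1$ and raises $\eh$ by one, and $O_2$ has degree $2s$. The range of $O_1$ lies in $\eh\ge1$, so the Cauchy--Schwarz inequality gives $|\braket{O_1}|\le C\sqrt{\nu_s\mu_{s-1}}$. Since the $u_i$ are bounded away from zero,
\begin{equation}\label{m3}
|\braket{\ell^sa^\dagger s_i^+}|\le C\sqrt{\nu_s\mu_{s-1}}+C\lambda\mu_s .
\end{equation}
Equations~\eqref{m1}--\eqref{m3} imply $\nu_s\le C\lambda^2\mu_s$, and then
\[
\mu_{s+1}\le C\mu_s\le C\mu_{s+1}^{s/(s+1)} .
\]
All $\mu_s$ are thus bounded uniformly in $\lambda$, and $\nu_s=O(\lambda^2)$.

The commutator $[W,\eh(\eh-1)]$ connects only states with $\eh\ge1$, so its expectation is $O(\nu_1)$. Spontaneous emission damps $\eh(\eh-1)$ at the rate $2\gamma$. Testing with this operator gives
\begin{equation}\label{double}
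\braket{\eh(\eh-1)}=O(\lambda^3).
\end{equation}

Fix $m\ge1$, and define $y_m=\bra{G,m}\rho\ket{G,m}$ and $\psi_i=\bra{G,m}s_i^-\rho\ket{G,m-1}$. By positivity of $\rho$, a matrix element is $O(\lambda)$ if one of its two states has an excited atom, and $O(\lambda^2)$ if both have. Recalling that $\kappa=O(\lambda^2)$, the stationary equation for $\psi$ reads
\begin{equation}
(h_m-i\gamma/2)\psi=\lambda\sqrt m\,y_{m-1}\,c+O(\lambda^2).
\end{equation}
Testing with $\eh\,\Pi_{m-1}$ and using Eq.~\eqref{double}, we find
\begin{align*}
\gamma\braket{\eh\,\Pi_{m-1}}&=2\lambda\sqrt m\,{\rm Im}(c^T\psi)+O(\lambda^3)\\
&=\gamma\lambda^2m\,y_{m-1}\|(h_m-i\gamma/2)^{-1}c\|^2+O(\lambda^3).
\end{align*}
By Eq.~\eqref{flux}, the left side is $\gamma\lambda^2my_m/\sigma+O(\lambda^4)$. Hence
\begin{equation}
y_m=r_my_{m-1}+O(\lambda).
\end{equation}
The state commutes with $\kh$, has $\braket{\eh}\to0$, and has uniformly bounded moments. It follows that $d_k(\rho,p)\to0$, uniformly over all reduced steady states and all settings in $\mathcal K$.

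Choose $\lambda$ so small that this distance is below $\epsilon/2$. For all large $\Omega$, every steady state of Eq.~\eqref{ME} then has $d_k(\rho,p)<\epsilon$. Otherwise, as the dressed basis tends to the bare one, the preceding subsection would produce a reduced steady state at distance at least $\epsilon$.

\subsection{Uniqueness and continuity}

Equation~\eqref{ME} generates a positive, trace-nonincreasing semigroup $\mathcal T_t$~\cite{Davies}. Steady states lie in the domain of its generator by Eq.~\eqref{tail}, so they are its fixed states.

Suppose that two of them differ, and let $X=X_+-X_-$ be their difference, split into positive and negative parts. Then $X=\mathcal T_tX_+-\mathcal T_tX_-$ is a decomposition into positive operators with total trace at most $\|X\|_1$. The only such decomposition is the original one, so $\mathcal T_tX_\pm=X_\pm$. After normalization, $X_\pm$ are steady states at trace-norm distance $2$. This is impossible, since both are within $\epsilon<1$ of $\rho_p$.

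Finally, along a convergent sequence of settings, Eq.~\eqref{tail} makes the steady states precompact in trace norm and in all moments. Every limit point is the unique steady state of the limiting setting. This proves continuity and completes the proof of Theorem~\ref{T1}.

\section{Placement of the collective resonances}\label{app:B}

We prove the Lemma. Let $R(t)=\prod_{m=1}^M(t-m)$ and $T=(t-t_0)R$ with $t_0\le0$. The unique polynomial with $B+B'/2=T$ is monic and is given by
\[
B(t)=2e^{-2t}\int_{-\infty}^tF(y)\,dy,\qquad F(y)=e^{2y}T(y).
\]
For $j=0,\dots,M$ put
\[
b_j=(-1)^{M+1-j}\int_{-\infty}^jF(y)\,dy .
\]
If all $b_j$ are positive, then $B$ changes sign in each of $(0,1),\dots,(M-1,M)$ and once more beyond $M$. It then has $M+1$ simple positive zeros, with $v_1<1$. We show that this happens for some $t_0<0$.

Since $F$ has the sign $(-1)^{M-j}$ on $(j,j+1)$,
\[
b_j+b_{j+1}=I_j\equiv\int_j^{j+1}|F|>0,\qquad 0\le j<M .
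\]
For noninteger $y\in(0,M)$,
\[
\left|\frac{F(y+1)}{F(y)}\right|=e^2\,(y+1-t_0)\,\frac{y}{y-t_0}\,\frac1{M-y},
\]
and each factor is positive and nondecreasing. For $1<y<M$ this gives $|F(y)|^2\le|F(y-1)F(y+1)|$, and hence $2|F(y)|\le|F(y-1)|+|F(y+1)|$. Integration yields $2I_j\le I_{j-1}+I_{j+1}$ for $1\le j\le M-2$. Consequently, for $i<j$ of opposite parity,
\[
b_i+b_j=I_i-I_{i+1}+\dots+I_{j-1}\ge\tfrac12(I_i+I_{j-1})>0 .
\]
Let $b_{\rm ev}$ and $b_{\rm od}$ be the minima of $b_j$ over even and odd $j$. They are continuous in $t_0$, and we have shown that $b_{\rm ev}+b_{\rm od}>0$ for all $t_0\le0$.

For $j=0,1$, the number $b_j$ vanishes at $t_0=\tau_j$, the mean of $y$ on $(-\infty,j)$ under the weight $e^{2y}|R(y)|$. Clearly $\tau_0<0$ and $\tau_0<\tau_1$. For $\tau_1$, put $s=1-y$. The weight is then $se^{-2s}$, under which $s$ has mean one, times a nondecreasing function of $s$. So $\tau_1\le0$.

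At $\tau_0$ we have $b_{\rm ev}\le0<b_{\rm od}$, and at $\tau_1$ we have $b_{\rm od}\le0<b_{\rm ev}$. At some point in between, $b_{\rm ev}=b_{\rm od}$, and both are positive because their sum is. Hence all $b_j$ are positive on an open interval $\mathcal I$ of negative $t_0$.

It remains to keep $w$ fixed. By Eq.~\eqref{v},
\[
w=-\frac{2v_1T(0)}{B(0)}=\frac{2v_1t_0R(0)}{B(0)},
\]
which is analytic and nonzero on $\mathcal I$. Write $B=B_a-t_0B_b$, where $B_a$ and $B_b$ correspond to $tR$ and $R$ and have degrees $M+1$ and $M$. If $w$ were constant on $\mathcal I$, we would have $v_1=\alpha+\beta/t_0$ with constants $\alpha$ and $\beta$. Then
\[
B_a(\alpha+\beta/t_0)=t_0B_b(\alpha+\beta/t_0)
\]
would hold identically in $t_0$. For $\beta\ne0$, only the left side has a pole of order $M+1$ at $t_0=0$, which is impossible. For $\beta=0$ we would get $B_b(\alpha)=0$ with $\alpha=v_1<1$. This is also impossible, because $R$ has constant sign on $(-\infty,1)$.

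Thus $\partial w/\partial t_0\ne0$ at some point of $\mathcal I$. Near this point, the simple zeros $v_i$, and hence $w$, depend analytically on all the zeros $(t_0,t_1,\dots,t_M)$ of $T$. The implicit function theorem provides a continuous function $t_0(t_1,\dots,t_M)<0$ that keeps $w$ constant near $(1,\dots,M)$. This proves the Lemma.

\end{document}
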